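\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\Large\bf Hopf actions on simple vertex operator algebras\\[2pt]
and the density of modes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The theorems of Dong and Wang on Hopf actions on a simple vertex operator
algebra are derived from one density lemma. A semisimple action satisfies a
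Schur-Weyl type duality. For an arbitrary Hopf algebra, the kernel of the
action is a Hopf ideal and the quotient is cocommutative. Hence every inner
faithful action is faithful, and every action of a finite dimensional Hopf
algebra factors through a finite group of automorphisms.
\end{abstract}

\section{Introduction}

Hopf actions on vertex operator algebras were introduced by Dong and Wang
\cite{DW} as a common setting for automorphism groups and Lie algebras of
derivations. For a simple vertex operator algebra $V$ they proved two things.
A semisimple Hopf action satisfies a Schur-Weyl type duality. A finite
dimensional Hopf algebra is a group algebra if it acts faithfully, or if it acts
semisimply and inner faithfully. Our purpose is to obtain both results from a
single elementary property of $V$, and to strengthen the second.

The duality goes back to \cite{DM,DLM} in the case of groups. Its proof in
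\cite{DW} uses the associative algebras $A_n(V)$. Dong, Ren and Yang
\cite{DRY1,DRY2} replaced these algebras by the following consequence of
Jacobson's density theorem:

\medskip
(D) On a finite dimensional subspace of $V$, every linear map to $V$ agrees
with a finite sum of modes $u_n$.
\medskip

The result on group algebras is an analogue of the theorem of Etingof and
Walton on commutative domains \cite{EW}. Its known proofs rest on a second
property of $V$, the injectivity of $u\otimes v\mapsto Y(u,z)v$ on $V\otimes V$,
which is due to Dong and Mason \cite{DM}. In \cite{DW} the inner faithful case
also uses the finite order of the antipode and matrix units in the semisimple
image of the Hopf algebra. The simplest proof known to us is that of
\cite{DRY2} (see also \cite{Y}), which does not need semisimplicity. There one
proves the injectivity, deduces that the permutations of the factors of
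$V^{\otimes s}$ are module maps, and finds a faithful tensor power by means of
Nichols' theorem \cite{N} that bialgebra ideals of finite dimensional Hopf
algebras are Hopf ideals. That argument also applies to certain non-simple
vertex algebras, which we do not consider.

Here are our results and the way they are proved. Let $H$ be any Hopf algebra
acting on $V$, with antipode $S$. Everything comes from (D) and the formulas
$$(hu)_n=\sum h_1u_nS(h_2),\qquad (S(h)u)_n=\sum S(h_1)u_nh_2 .$$
The first follows at once from the definition of a Hopf action, and the second
from skew-symmetry.

First, suppose that $V$ is a semisimple $H$-module. By the first formula, an
$H$-linear map in (D) can be written with modes of invariant vectors. It follows
that in the isotypic decomposition
$$V=\oplus_{i\in I}M_i\otimes V_{M_i}$$
the multiplicity spaces $V_{M_i}$ are simple and pairwise inequivalent
$V^H$-modules. This is \cite[Theorem 3.8]{DW}. Property (D) and this use of it
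are taken from \cite{DRY1,DRY2}, and we include complete proofs.

Second, (D) allows one to erase $u_n$ from an identity $\sum a^iu_nb^i=0$ and
conclude that $\sum a^i\otimes b^i=0$. Erasing $u_n$ from the two formulas shows
in a few lines that the kernel $K$ of the action is a Hopf ideal and that $H/K$
is cocommutative. This is the new step. It makes the injectivity of $Y$, the
tensor powers and Nichols' theorem unnecessary, and it assumes neither finite
dimensionality nor semisimplicity. Dong and Wang expected $K$ to be a Hopf ideal
in general, and \cite{DRY2} shows that it is a bialgebra ideal. As far as we
know, the full statement is new for infinite dimensional $H$.

Finally, inner faithfulness forces $K=0$, and a finite dimensional cocommutative
Hopf algebra is a group algebra. This gives Theorems 5.2 and 6.5 and Corollary
6.6 of \cite{DW}, with the semisimplicity hypothesis removed.

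The plan is the following. Section 2 fixes notation for Hopf algebras. Section 3
contains the proofs of (D) and of the duality. The kernel is treated in Section
4, and faithful and inner faithful actions in Section 5. The ground field is
$\C$. Apart from the basic identities for vertex operator algebras \cite{LL} and
Hopf algebras \cite{M}, the only result that our proofs quote is Jacobson's
density theorem.

\section{Basics on Hopf algebras}

Let $H$ be a Hopf algebra with comultiplication $\Delta(h)=\sum h_1\otimes h_2$,
counit $\e$ and antipode $S$. We do not assume that $S$ is bijective. For
$h\in H$ one has
$$\sum h_1S(h_2)=\sum S(h_1)h_2=\e(h),\qquad \e(S(h))=\e(h),$$
$$\Delta(S(h))=\sum S(h_2)\otimes S(h_1).$$
An ideal $K$ of $H$ is a \emph{Hopf ideal} if $\e(K)=0$, $S(K)\subset K$ and
$\Delta(K)\subset K\otimes H+H\otimes K$. In that case $H/K$ is a Hopf algebra.

The invariants of an $H$-module $N$ are
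$N^H=\{x\in N\mid hx=\e(h)x\text{ for all }h\in H\}$. If $M,N$ are $H$-modules,
then so is $\Hom(M,N)$, with $h\cdot f=\sum h_1fS(h_2)$. An $H$-linear map $f$
is invariant, since $h\cdot f=\sum h_1S(h_2)f=\e(h)f$.

The following classical fact is the last step in \cite{DW} and \cite{DRY2} as
well. We recall the standard proof for completeness.

\begin{Lemma}\label{group}
A finite dimensional cocommutative Hopf algebra $B$ is the group algebra of its
group $G$ of group-like elements.
\end{Lemma}

\begin{proof}
The elements of $G$ are the characters of the commutative algebra $B^*$, so $G$
is finite and linearly independent. If $\Delta(x)=x\otimes1+1\otimes x$, then
$t\mapsto e^{tx}$ is a continuous map $\C\to G$. It is therefore constant, and
$x=0$. Let $\mathfrak m\subset B^*$ be the kernel of $g\in G$. A linear form on
$\mathfrak m/\mathfrak m^2$, extended by zero on $\C1$, is an element $y\in B$
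with $\Delta(y)=y\otimes g+g\otimes y$. Taking $x=g^{-1}y$ gives $y=0$. Thus
$\mathfrak m=\mathfrak m^2$ for every maximal ideal of $B^*$. Hence $B^*$ is a
product of copies of $\C$, and $\dim B=|G|$.
\end{proof}

\section{Hopf actions on vertex operator algebras}

Throughout, $V=(V,Y,\1,\omega)$ is a simple vertex operator algebra. Its weight
spaces $V_n$, the eigenspaces of $L(0)$, are finite dimensional. We write
$Y(u,z)=\sum_{n\in\Z}u_nz^{-n-1}$ and call the operators $u_n$ \emph{modes}.
Subscripts on $u,v$ denote modes, and subscripts on $h,k\in H$ are Sweedler
indices. We use skew-symmetry,
\begin{equation}\label{skew}
Y(u,z)v=e^{zL(-1)}Y(v,-z)u,
\end{equation}
and the Jacobi identity in component form: for $l,m,q\in\Z$,
\begin{multline}\label{jacobi}
\sum_{i\geq0}(-1)^i\binom mi
\bigl(u_{l+m-i}v_{q+i}-(-1)^mv_{m+q-i}u_{l+i}\bigr)\\
=\sum_{i\geq0}\binom li(u_{m+i}v)_{l+q-i}.
\end{multline}

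We need Jacobson's density theorem \cite[XVII, Theorem 3.2]{L} in this form.
\emph{Let $W$ be a simple module for a $\C$-algebra $A$ with $\End_A(W)=\C$.
Then every linear map from a finite dimensional subspace of $W$ to $W$ is the
restriction of the action of an element of $A$.}

The next lemma is property (D); compare \cite[Lemma 2.5 and Corollary 3.2]{DRY1}.

\begin{Lemma}\label{dense}
If $M$ is a finite dimensional subspace of $V$, then $\Hom(M,V)$ is spanned by
the restrictions $u_n|_M$ with $u\in V$ and $n\in\Z$.
\end{Lemma}

\begin{proof}
Let $R$ be the span of these restrictions. Given $u,v\in V$, choose $l$ with
$u_{l+i}M=0$ for all $i\geq0$. Then (\ref{jacobi}) with $m=p-l$ gives
$$u_pv_q|_M+\sum_{i\geq1}(-1)^i\binom{p-l}{i}u_{p-i}v_{q+i}|_M\in R .$$
Since $v_qM=0$ for large $q$, descending induction on $q$ shows that
$u_pv_q|_M\in R$ for all $p,q$. So $R$ is stable under composition on the left
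with modes. As $R$ contains $\1_{-1}|_M=\Id|_M$, it contains $a|_M$ for every
$a$ in the algebra $A$ generated by the modes.

An $A$-submodule of $V$ is stable under $L(-1)=\omega_0$, so it is an ideal by
(\ref{skew}). Thus $V$ is a simple $A$-module. An $A$-endomorphism of $V$
commutes with $L(0)=\omega_1$. It therefore has an eigenvector in some $V_n$,
and is a scalar by simplicity. The density theorem now gives $R=\Hom(M,V)$.
\end{proof}

\begin{Definition}[\cite{DW}]
An \emph{action} of a Hopf algebra $H$ on $V$ is an $H$-module structure on $V$
such that $h\omega=\e(h)\omega$ and
\begin{equation}\label{action}
hY(u,z)v=\sum Y(h_1u,z)h_2v
\end{equation}
for all $h\in H$ and $u,v\in V$.
\end{Definition}

From now on we fix such an action. As an identity of operators, (\ref{action})
reads $h\,u_n=\sum(h_1u)_nh_2$.

\begin{Lemma}\label{basic}
For $h\in H$, $u\in V$ and $n\in\Z$,
\begin{equation}\label{first}
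(hu)_n=\sum h_1u_nS(h_2).
\end{equation}
Moreover, $h\1=\e(h)\1$, and $V^H$ is a vertex operator subalgebra whose modes
commute with $H$. In particular, $H$ commutes with $L(-1)$ and $L(0)$.
\end{Lemma}

\begin{proof}
We have $\sum h_1u_nS(h_2)=\sum(h_1u)_nh_2S(h_3)=(hu)_n$. For $u=\1$ and $n=-1$
this says $(h\1)_{-1}=\e(h)\Id$, and evaluating at $\1$ gives $h\1=\e(h)\1$. If
$u\in V^H$, then $h\,u_n=\sum\e(h_1)u_nh_2=u_nh$. So $V^H$ is stable under the
modes of its elements, and it contains $\1$ and $\omega$.
\end{proof}

For the rest of this section only, suppose that $V$ is a semisimple $H$-module.
Let $M_i$, $i\in I$, represent the isomorphism classes of simple $H$-submodules
of $V$. They are finite dimensional because $H$ preserves each $V_n$. Put
$V_{M_i}=\Hom_H(M_i,V)$. By Lemma \ref{basic} this is a $V^H$-module, on which
$u_n$ acts by $f\mapsto u_n\circ f$. Evaluation gives an isomorphism
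$$\oplus_{i\in I}M_i\otimes V_{M_i}\cong V$$
compatible with the actions of $H$ and $V^H$.

\begin{Theorem}\label{duality}
Suppose that $V$ is a semisimple $H$-module. Then

(i) every $V_{M_i}$ is a simple $V^H$-module, and $V^H$ is a simple vertex
operator algebra;

(ii) the $V^H$-modules $V_{M_i}$, $i\in I$, are pairwise inequivalent.
\end{Theorem}

\begin{proof}
Let $M$ be a finite dimensional $H$-submodule of $V$. The map
$$V\otimes\C[t,t^{-1}]\to\Hom(M,V),\qquad u\otimes t^n\mapsto u_n|_M,$$
is onto by Lemma \ref{dense}. It is $H$-linear by (\ref{first}), where $H$ acts
on the factor $V$ of the source. The source is semisimple, so the map has an
$H$-linear section, and invariants lift to invariants. Hence \emph{every
$H$-linear map $M\to V$ is the restriction of a finite sum of modes of vectors
in $V^H$.}

(i) Let $f,f'\in V_{M_i}$ with $f\neq0$. Then $f$ is injective, and
$f'\circ f^{-1}:f(M_i)\to V$ is $H$-linear. So there is a sum $a$ of
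$V^H$-modes with $af=f'$. Thus $V_{M_i}$ is simple. The case of the trivial
module $\C\1$ shows that $V^H$ is simple.

(ii) Suppose that $i\neq j$ and that $\theta:V_{M_i}\to V_{M_j}$ is an
isomorphism. Take $0\neq f\in V_{M_i}$ and put $f'=\theta(f)\neq0$. The
projection of $f(M_i)\oplus f'(M_j)$ onto its second summand is $H$-linear. So
there is a sum $a$ of $V^H$-modes with $af=0$ and $af'=f'$. Then
$f'=a\theta(f)=\theta(af)=0$, a contradiction.
\end{proof}

\section{The kernel of a Hopf action}

In this section $H$ and its action are arbitrary. Let $K=\{h\in H\mid hV=0\}$
and $J=K\otimes H+H\otimes K$. Then $K$ is an ideal, and $J$ is the kernel of
the natural map $H\otimes H\to\End(V)\otimes\End(V)$.

The first lemma is of the same kind as Martindale's lemma on identities
$\sum a^ixb^i=0$ in prime rings \cite{Ma}.

\begin{Lemma}\label{erase}
Let $a^1,b^1,\dots,a^s,b^s\in\End(V)$. If $\sum_i a^iu_nb^i=0$ for all $u\in V$
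and $n\in\Z$, then $\sum_i a^i\otimes b^i=0$.
\end{Lemma}

\begin{proof}
The hypothesis depends only on the tensor $\sum_i a^i\otimes b^i$, so we may take
the $a^i$ linearly independent. Let $v,w\in V$ and $\lambda\in V^*$. By Lemma
\ref{dense}, the map $x\mapsto\lambda(x)w$ agrees with a sum of modes on the span
of the $b^iv$. Hence $\sum_i\lambda(b^iv)\,a^iw=0$. As $w$ is arbitrary,
$\lambda(b^iv)=0$ for each $i$. As $\lambda$ and $v$ are arbitrary, $b^i=0$.
\end{proof}

\begin{Lemma}
For $h\in H$, $u\in V$ and $n\in\Z$,
\begin{equation}\label{second}
(S(h)u)_n=\sum S(h_1)u_nh_2 .
\end{equation}
\end{Lemma}

\begin{proof}
Since $h$ commutes with $L(-1)$, equations (\ref{skew}) and (\ref{action}) give,
as in \cite{DW},
$$hY(u,z)v=\sum e^{zL(-1)}Y(h_1v,-z)h_2u=\sum Y(h_2u,z)h_1v .$$
That is, $h\,u_n=\sum(h_2u)_nh_1$. Replacing $h$ by $S(h)$ we get
$S(h)u_n=\sum(S(h_1)u)_nS(h_2)$. Therefore
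$\sum S(h_1)u_nh_2=\sum(S(h_1)u)_nS(h_2)h_3=(S(h)u)_n$.
\end{proof}

\begin{Theorem}\label{kernel}
For any action of a Hopf algebra $H$ on a simple vertex operator algebra, the
kernel $K$ is a Hopf ideal and $H/K$ is cocommutative.
\end{Theorem}

\begin{proof}
Let $k\in K$ and $h\in H$. By (\ref{first}), $\sum k_1u_nS(k_2)=(ku)_n=0$.
Computing $(S(h)u)_n$ by (\ref{second}) and by (\ref{first}) gives
$\sum S(h_1)u_nh_2=\sum S(h_2)u_nS^2(h_1)$. So by Lemma \ref{erase},
\begin{align}
\sum k_1\otimes S(k_2)&\equiv0 &&\pmod J,\label{A}\\
\sum S(h_1)\otimes h_2&\equiv\sum S(h_2)\otimes S^2(h_1)&&\pmod J.\label{B}
\end{align}
From $k\1=\e(k)\1$ we have $\e(K)=0$, so $\e\otimes\Id$ maps $J$ into $K$.
Applying it to (\ref{A}) and (\ref{B}) gives
$$S(K)\subset K,\qquad S^2\equiv\Id\pmod K .$$
Thus $\Id\otimes S$ and $S\otimes\Id$ preserve $J$, and $S^2$ may be dropped
from either factor modulo $J$. Applying $\Id\otimes S$ to (\ref{A}) gives
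$\Delta(k)\in J$, so $K$ is a Hopf ideal. Applying $S\otimes\Id$ to (\ref{B})
gives $\sum h_1\otimes h_2\equiv\sum h_2\otimes h_1\pmod J$, so $H/K$ is
cocommutative.
\end{proof}

\begin{Remark}
Simplicity cannot be omitted. Let $X$ be a finite dimensional $H$-module, and
make $\C\oplus X$ a unital commutative algebra with $X^2=0$. For any nonzero
vertex operator algebra $U$, the Hopf algebra $H$ acts on the vertex operator
algebra $U\otimes(\C\oplus X)$ through the second factor. If $\dim H<\infty$ and
$X=H$, this action is faithful. If $H=\C[\Z/3\Z]$ and $X$ is a nontrivial one
dimensional module, the kernel is not stable under $S$.
\end{Remark}

\section{Faithful and inner faithful Hopf actions}

\begin{Definition}[\cite{EW,DW}]
The action of $H$ on $V$ is \emph{faithful} if $K=0$. It is \emph{inner
faithful} if $K$ contains no nonzero Hopf ideal.
\end{Definition}

\begin{Theorem}\label{main}
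Let a Hopf algebra $H$ act inner faithfully on a simple vertex operator algebra
$V$. Then the action is faithful and $H$ is cocommutative. If $H$ is finite
dimensional, then $H=\C[G]$ for a finite subgroup $G$ of $\Aut(V)$.
\end{Theorem}

\begin{proof}
By Theorem \ref{kernel}, $K$ is a Hopf ideal, so $K=0$ and $H=H/K$ is
cocommutative. If $\dim H<\infty$, then $H=\C[G]$ by Lemma \ref{group}. Each
$g\in G$ fixes $\1$ and $\omega$ and satisfies $gY(u,z)v=Y(gu,z)gv$ by
(\ref{action}). So $G$ acts by automorphisms, and it embeds in $\Aut(V)$ because
$K=0$.
\end{proof}

A faithful action is inner faithful, so the theorem covers faithful actions as
well, and the two notions coincide. In particular, for simple vertex operator
algebras it confirms the expectation in \cite{DRY2} that a Hopf algebra of any
dimension which acts inner faithfully is cocommutative.

\begin{Corollary}
Let a finite dimensional Hopf algebra $H$ act on a simple vertex operator
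algebra $V$, with kernel $K$. Then

(a) $K$ is a Hopf ideal, and $H/K=\C[G]$ for a finite subgroup $G$ of $\Aut(V)$;

(b) $V$ is a semisimple $H$-module and $V^H=V^G$, so Theorem \ref{duality}
applies.
\end{Corollary}

\begin{proof}
For (a), use Theorem \ref{kernel} and apply Theorem \ref{main} to the faithful
action of $H/K$. Part (b) follows from (a) and Maschke's theorem.
\end{proof}

\end{document}
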